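# The strong entropy power inequality for log-concave noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courtade's strong entropy power inequality requires Gaussian noise. We extend it to log-concave noise $W$ with independent coordinates, in every dimension and for arbitrary inputs. The optimal constant is $N(W)N(S)$, the entropy power of the noise times the entropy power of its score. The original constant $1$ fails for every non-Gaussian log-concave noise. For Gaussian noise we strictly improve the inequality at every non-Gaussian input of finite entropy, and we determine its equality cases. The lower bounds all follow from one inequality for memoryless channels with monotone likelihood ratio, which need not be additive.

## 1. Introduction

Logarithms are natural. For a random vector $Z\in\mathbb R^n$ put
$$N(Z)=\frac{e^{2h(Z)/n}}{2\pi e},\qquad N(Z|V)=\frac{e^{2h(Z|V)/n}}{2\pi e}.$$
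As in [1], we set $h(Z)=-\infty$ if $Z$ has no density or its entropy is undefined. The standard normal density and distribution function are $\varphi$ and $\Phi$. The channel output $Y$ is always assumed to have finite entropy. For the additive channels below, this is automatic when $\mathbb E|X|^2<\infty$.

### 1.1 What was known

Given a noise vector $W\in\mathbb R^n$ of finite entropy, let $C(W)$ be the largest $c\ge0$ such that
$$
e^{-\frac2n I(X;V)}N(Y)\ \ge\ c\,e^{-\frac2n I(Y;V)}N(X)+N(W) \tag{1}
$$
whenever $X$ is independent of $W$, $Y=X+W$, and $X\to Y\to V$ is a Markov chain. The case $c=0$ is the data processing inequality.

The main theorem of Courtade [1, Theorem 2] says that **(1) holds with $c=1$ when $W$ is Gaussian**, together with a conditional version. It implies Costa's inequality [2] and the converse for two-encoder quadratic Gaussian source coding. Courtade raised the question of whether it holds for other noise. He suspected that it does not, but gave no counterexample.

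To my knowledge, his theorem is still the best result on (1). Later extensions of the Shannon–Stam entropy power inequality (EPI) treat linear images of independent vectors [3], couplings under information constraints [4], and dependent summands [5]. They do not address the downstream variable $V$ in (1).

### 1.2 What is new

Let $W$ have a log-concave density $g=e^{-U}$. Define its score $S$ and the number $\kappa(W)$ by
$$S=-\nabla U(W),\qquad \kappa(W)=N(W)\,N(S).$$
No smoothness is assumed.

**Theorem 1.** *Let $W\in\mathbb R^n$ have a log-concave density.*

*(a) If $W$ has independent coordinates, or is an invertible affine image of such a vector, then $C(W)=\kappa(W)$. That is, for all $X$ and $V$ as above,*
$$
e^{-\frac2n I(X;V)}N(Y)\ \ge\ \kappa(W)\,e^{-\frac2n I(Y;V)}N(X)+N(W), \tag{2}
$$
*and the constant is optimal for each such $W$.*

*(b) Without any independence assumption, $C(W)\le\kappa(W)\le1$, and $\kappa(W)=1$ only for Gaussian $W$. Thus (1) with $c=1$ fails for every non-Gaussian log-concave $W$.*

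The coordinates of $X$ may be arbitrarily dependent. Every nondegenerate Gaussian is covered by (a) and has $\kappa=1$, so (a) contains Courtade's theorem. Some other values, for i.i.d. coordinates, are as follows; $\gamma$ is Euler's constant.

| Noise | Law of the score | $C(W)$ |
|---|---|---|
| logistic | uniform | $(e/\pi)^2\approx0.749$ |
| Gumbel | shifted exponential | $(e^{1+\gamma}/2\pi)^2\approx0.594$ |
| uniform, exponential, Laplace | discrete | $0$ |

Inequality (2) comes from a stronger and more general inequality, which needs two definitions.

**Monotone channels.** A *monotone channel* on an interval $J$ is a Borel function $k:J\times\mathbb R\to[0,\infty)$ such that each $k(x,\cdot)$ is a probability density and:

- **(M1)** $k(s,y)k(t,y')\ge k(t,y)k(s,y')$ whenever $s<t$ and $y<y'$.
- **(M2)** Wherever $k(x,y)>0$, the right derivative $\sigma(x,y)=\partial_y^+\log k(x,y)$ exists and is finite.

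By (M1), $\sigma(\cdot,y)$ is nondecreasing on the set where it is defined.

**Lorenz entropy.** For an integrable real random variable $T$ with quantile function $Q$, set
$$
\ell_T(u)=\int_u^1\big(Q(v)-\mathbb ET\big)\,dv=\int_0^u\!\!\int_u^1\big(Q(v')-Q(v)\big)\,dv'\,dv, \tag{3}
$$
$$h^*(T)=\log(2\pi e)+\int_0^1\log\ell_T(u)\,du .$$
Up to sign, $\ell_T$ is the absolute Lorenz curve of $T$. Let $h^*(T|Z)$ be the average of $h^*$ over the conditional laws of $T$ given $Z$. We show in Section 2 that $h^*\ge h$.

Write $X_{>i}=(X_{i+1},\dots,X_n)$, and similarly $Y_{<i}$.

**Theorem 2.** *Let $k_1,\dots,k_n$ be monotone channels, let $X$ be any random input vector, and let $Y$ have conditional density $\prod_i k_i(x_i,y_i)$ given $X=x$. Assume that $h(Y)$ and $h(Y|X)$ are finite and that each $S_i=\sigma_i(X_i,Y_i)$ is integrable. Put*
$$\Lambda=\frac1{2\pi e}\exp\Big(\frac2n\sum_{i=1}^n h^*(S_i\,|\,X_{>i},Y)\Big).$$
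*Then, for every Markov chain $X\to Y\to V$,*
$$
e^{\frac2n I(X;Y|V)}\ \ge\ 1+\Lambda\,N(Y|V). \tag{4}
$$

This improves on Courtade's theorem even for Gaussian noise, which we may take to be standard by an affine change of variables.

**Theorem 3.** *Let $W\sim\mathcal N(0,I)$ and $Y=X+W$. Define the following quantity, which does not depend on $V$:*
$$N^*(X)=\frac{N(Y)}{2\pi e}\exp\Big(\frac2n\sum_{i=1}^n h^*(X_i\,|\,X_{>i},Y)\Big).$$
*Then $N^*(X)\ge N(X)$, and for every Markov chain $X\to Y\to V$,*
$$
e^{-\frac2n I(X;V)}N(Y)\ \ge\ e^{-\frac2n I(Y;V)}N^*(X)+N(W). \tag{5}
$$
*Moreover:*

*(a) If $h(X)$ is finite and $X$ is not Gaussian, then $N^*(X)>N(X)$.*

*(b) If $n=1$, then $N^*(X)>0$ for every nonconstant $X$ of finite variance. This includes discrete $X$, for which (1) reduces to data processing.*

*(c) Suppose $h(X)$ and $I(Y;V)$ are finite. Equality holds in (1) with $c=1$ if and only if $X$ is Gaussian, with covariance $\Sigma$ say, and there is a constant $\theta>0$ such that, for almost every $v$, the law of $Y$ given $V=v$ is Gaussian with covariance $\theta(I+\Sigma^{-1})$.*

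### 1.3 Credit for the method

The proof of Theorem 2 builds on Rioul's proof of the EPI [6], which rotates two Gaussian vectors related to the summands by triangular transport. Here the rotation is applied instead to the normal scores of the *posterior* and of the *output*. The conditioning on $(Y_{<i},X_{>i})$ is taken from the additivity lemma of [1]. We do not use Courtade's theorem itself.

The bound $\kappa\le1$ is a form of the reverse log-Sobolev inequality [7], whose equality case was settled in [8]. The new part of Theorem 1(b) is $C(W)\le\kappa(W)$.

## 2. The Lorenz entropy

By (3), $\ell_T$ is concave and nonnegative, and $\ell_T(u)=u\int_u^1Q-(1-u)\int_0^uQ$. Hence
$$
(\max\ell_T)\min(u,1-u)\ \le\ \ell_T(u)\ \le\ \mathbb E|T|. \tag{6}
$$
So $h^*(T)$ is finite unless $T$ is constant, and $h^*(T|Z)$ is well defined in $[-\infty,\infty)$. Also, $h^*$ is translation invariant.

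**Lemma 4.** *For integrable $T$ we have $h^*(T)\ge h(T)$. For nonconstant $T$, equality holds if and only if $T$ is Gaussian.*

*Proof.* Integrability gives $h(T)<\infty$, and the case $h(T)=-\infty$ is clear. So let $T$ have finite entropy, density $q$ and distribution function $F$.

Let $G$ be standard normal and put $\psi=Q\circ\Phi$. Then $\psi(G)$ has the law of $T$, and $F\circ\psi=\Phi$. Since $\psi(G)$ has a density, the preimage under $\psi$ of a null set is null. We may therefore differentiate to get $q(\psi)\psi'=\varphi$ almost everywhere. Thus $\log\psi'(G)$ is integrable and
$$
h(T)=\tfrac12\log(2\pi e)+\mathbb E\log\psi'(G). \tag{7}
$$

Put $K(s,t)=\Phi(\min(s,t))\,\big(1-\Phi(\max(s,t))\big)$. Fubini's theorem in (3) gives Hoeffding's covariance identity
$$\ell_T(\Phi(s))=\int K(s,t)\,d\psi(t).$$
The case $\psi(t)=t$ shows that $\int K(s,t)\,dt=\varphi(s)$. So $K$ is a positive symmetric probability density on $\mathbb R^2$ with both marginals equal to $\varphi$. Discarding the singular part of $d\psi$ and applying Jensen's inequality,
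$$\log\frac{\ell_T(\Phi(s))}{\varphi(s)}\ \ge\ \int\frac{K(s,t)}{\varphi(s)}\log\psi'(t)\,dt .$$
Integrating against $\varphi(s)\,ds$ gives $h^*(T)-\frac12\log(2\pi e)\ge\mathbb E\log\psi'(G)$. By (7), this is the claim.

Since $K>0$, equality holds exactly when $d\psi$ has no singular part and $\psi'$ is constant, that is, when $\psi$ is affine. ∎

## 3. Proof of Theorem 2

We use the following fact. A nondecreasing real function $b$ on a Borel set $D\subset\mathbb R$ has a derivative relative to $D$ at almost every point of $D$, and
$$
\int_D\varphi(b(y))\,b'(y)\,dy\le1. \tag{8}
$$
To see this, extend $\Phi\circ b$ to a nondecreasing function $\mathbb R\to[0,1]$ and apply Lebesgue's differentiation theorem.

We may assume $\Lambda>0$ and $I(Y;V)<\infty$, since otherwise the right side of (4) equals $1$. Then each $h^*(S_i|X_{>i},Y)$ is finite. So are $h(Y|V)$ and $h(Y|X,V)$, because $I(Y;V|X)\le I(Y;V)$.

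### Step 1. Posterior quantiles are monotone in the output

Fix $i$ and put $Z_i=(Y_{<i},X_{>i})$. Let $\nu$ be the conditional law of $X_i$ given $Z_i=z$. Dropping $i$ and $z$ from the notation, set
$$p(y)=\int k(t,y)\,\nu(dt),\qquad \mathcal E=\{y:0<p(y)<\infty\},$$
$$\mu_y(dt)=\frac{k(t,y)\,\nu(dt)}{p(y)}\qquad(y\in\mathcal E).$$
Almost surely $Y_i\in\mathcal E$, and $\mu_{Y_i}$ is the conditional law of $X_i$ given $(Z_i,Y_i)$.

It is also the conditional law of $X_i$ given $(X_{>i},Y,V)$. Indeed, $Y_{>i}$ is independent of $(X_i,Y_{\le i})$ given $X_{>i}$, and $V$ is independent of $X$ given $Y$.

For $x\in\mathbb R$ and $\omega\in[0,1]$, let $\chi(t)=\mathbf 1_{t<x}+\omega\mathbf 1_{t=x}$, a nonincreasing function of $t$. For $y\in\mathcal E$ define
$$F(y)=\int\chi\,d\mu_y,$$
$$j(y)=\iint_{s<t}\big(\chi(s)-\chi(t)\big)\big(\sigma(t,y)-\sigma(s,y)\big)\,\mu_y(ds)\,\mu_y(dt)\ \ge0.$$
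We claim that
$$
F\text{ is nonincreasing on }\mathcal E,\qquad -F'(y)\ge j(y)\ \text{ for almost every }y\in\mathcal E. \tag{9}
$$

For $y<y'$ in $\mathcal E$, symmetrization gives
$$F(y)-F(y')=\iint_{s<t}\big(\chi(s)-\chi(t)\big)\,\frac{k(s,y)k(t,y')-k(t,y)k(s,y')}{p(y)\,p(y')}\,\nu(ds)\,\nu(dt).$$
The integrand is nonnegative by (M1). So $F$ is nonincreasing, and hence differentiable almost everywhere relative to $\mathcal E$.

By Lusin's theorem, for almost every $y\in\mathcal E$ there is a sequence $y'\downarrow y$ in $\mathcal E$ along which $p(y')\to p(y)$. Divide the identity by $y'-y$, discard the pairs with $k(s,y)k(t,y)=0$, and apply Fatou's lemma along this sequence, using (M2). This proves (9).

### Step 2. Two independent Gaussian vectors

Let $\omega_1,\dots,\omega_n$ be i.i.d. uniform on $[0,1]$ and independent of $(X,Y,V)$. Write $F_i$ and $j_i$ for the functions of Step 1 evaluated at $(x,\omega,z,y)=(X_i,\omega_i,Z_i,Y_i)$.

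Given $(X_{>i},\omega_{>i},Y,V)$, the variable $F_i$ is the randomized probability integral transform of $X_i$. It is therefore uniform on $(0,1)$. The conditioning variables determine $F_{i+1},\dots,F_n$. Hence
$$G=\big(\Phi^{-1}(F_1),\dots,\Phi^{-1}(F_n)\big)$$
is a standard Gaussian vector independent of $(Y,V)$.

Next we identify $j_i$. In the notation of Step 1, $j(y)=-\operatorname{Cov}_{\mu_y}(\chi,\sigma(\cdot,y))$ whenever $\sigma(\cdot,y)$ is $\mu_y$-integrable, which holds almost surely. Let $Q_y$ be the quantile function of $\mu_y$ and let $\tau$ be uniform on $(0,1)$. Then
$$\mathbb E\big[\mathbf 1_{\tau<F(y)}\,\big|\,Q_y(\tau)\big]=\chi(Q_y(\tau)).$$
Since $\sigma(\cdot,y)$ is nondecreasing, $\sigma(Q_y(\cdot),y)$ agrees almost everywhere with the quantile function of the conditional law of $S_i$. Therefore
$$j(y)=\operatorname{Cov}\big(\mathbf 1_{\tau>F(y)},\,\sigma(Q_y(\tau),y)\big)=\ell(F(y)),$$
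where $\ell$ is the function (3) for that conditional law. Because $F_i$ is conditionally uniform, $\log j_i$ is integrable and
$$
\mathbb E\log j_i=h^*(S_i|X_{>i},Y)-\log(2\pi e). \tag{10}
$$

Now factor the conditional density of $Y$ given $V=v$ as $\prod_i r_i(y_i|y_{<i},v)$. Let $R_i(\cdot|y_{<i},v)$ be the corresponding distribution functions, and put
$$\widetilde G_i=\Phi^{-1}\big(R_i(Y_i|Y_{<i},V)\big).$$
This is the Knothe–Rosenblatt transform, so $\widetilde G$ is a standard Gaussian vector. It is a function of $(Y,V)$, and is therefore independent of $G$.

### Step 3. Rotation

Fix $\lambda\in(0,1)$ and define
$$B_i=\sqrt{1-\lambda}\,\widetilde G_i-\sqrt\lambda\,G_i,\qquad d_i=\sqrt{1-\lambda}\,\frac{r_i}{\varphi(\widetilde G_i)}+\sqrt\lambda\,\frac{j_i}{\varphi(G_i)}.$$
Each $B_i$ is standard normal.

Freeze $(X,\omega,V)=(x,\omega,v)$ and regard these quantities as functions of $y\in\mathbb R^n$. They are defined on the set $D_i$ where $y_i\in\mathcal E$, $0<F_i<1$ and $0<R_i<1$. The random point $Y$ lies in every $D_i$ almost surely.

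The functions $B_i$, $d_i$ and $\mathbf 1_{D_i}$ depend only on $y_1,\dots,y_i$. By (9), $B_i$ is nondecreasing in $y_i$, with derivative at least $d_i$ almost everywhere. Applying (8) successively in $y_n,y_{n-1},\dots,y_1$ gives
$$\int_{\mathbb R^n}\prod_{i=1}^n\mathbf 1_{D_i}\,\varphi(B_i)\,d_i\ dy\le1 .$$
Let $f(y|x,v)$ be the conditional density of $Y$ given $(X,V)$. It is also the conditional density given $(X,\omega,V)$. It follows that
$$
\mathbb E\left[\frac{\prod_i\varphi(B_i)\,d_i}{f(Y|X,V)}\right]\le1. \tag{11}
$$

Let $H_2(\lambda)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$. The weighted arithmetic–geometric mean inequality gives
$$d_i\ \ge\ e^{H_2(\lambda)/2}\left(\frac{r_i}{\varphi(\widetilde G_i)}\right)^{1-\lambda}\left(\frac{j_i}{\varphi(G_i)}\right)^{\lambda}.$$
Insert this in (11) and apply Jensen's inequality to the logarithm. The terms containing $\varphi$ cancel, because $B_i$, $G_i$ and $\widetilde G_i$ have the same law. We obtain
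$$0\ \ge\ \frac n2H_2(\lambda)-(1-\lambda)\,h(Y|V)+\lambda\sum_i\mathbb E\log j_i+h(Y|X,V).$$
By (10), this reads
$$\frac2n I(X;Y|V)\ \ge\ H_2(\lambda)+\lambda\log\big(\Lambda N(Y|V)\big).$$
Finally, $\max_\lambda\,[H_2(\lambda)+\lambda\log a]=\log(1+a)$ for $a>0$. This proves (4). ∎

## 4. Additive noise: proof of (2)

We take a log-concave density $g=e^{-U}$ to vanish outside the interior $\Omega$ of its support. It satisfies $g(w)\le Ae^{-b|w|}$ for some $A,b>0$. It is also unimodal on each line, so its variation along a line is at most twice its supremum there. Integrating over parallel lines gives
$$
\mathbb E|\nabla U(W)|<\infty,\qquad \|g(\cdot-x)-g\|_{L^1}=O(|x|). \tag{12}
$$

Both $C(W)$ and $\kappa(W)$ are invariant under invertible affine maps. For $\kappa$, note that the score of $MW$ is $M^{-\mathsf T}S$. So we may assume that $W$ has independent coordinates, with densities $g_i$.

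By log-concavity, the kernels $k_i(x,y)=g_i(y-x)$ satisfy (M1) and (M2). Their scores $S_i$ are the coordinates of $S$, and they are integrable by (12). Thus Theorem 2 applies. Since
$$
I(X;Y|V)=h(Y)-h(W)-I(X;V), \tag{13}
$$
multiplying (4) by $N(W)$ gives
$$
e^{-\frac2nI(X;V)}N(Y)\ \ge\ N(W)+\Lambda\,N(W)\,N(Y)\,e^{-\frac2nI(Y;V)}. \tag{14}
$$

It remains to show that
$$
\Lambda\,N(Y)\ge N(S)\,N(X). \tag{15}
$$
We may assume that $h(X)$ and $h(S)=\sum_ih(S_i)$ are finite. Conditioning on $(X_{>i},Y)$ is the same as conditioning on $(W_{>i},Y)$, and $S_i$ is a function of $W_i$. Lemma 4, data processing and the independence of the $W_i$ give
$$h^*(S_i|X_{>i},Y)\ \ge\ h(S_i)-I(S_i;W_{>i},Y)\ \ge\ h(S_i)-I(W_i;Y|W_{>i}).$$
The right sides sum to $h(S)-I(W;Y)=h(S)-h(Y)+h(X)$. This proves (15), and hence (2). ∎

## 5. Optimality: completion of Theorem 1

In this section $W$ is any log-concave vector with a density.

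### 5.1 Proof that $C(W)\le\kappa(W)$

We take a very small input and let $V$ be a noisy observation of $\nabla U(Y)$. On a small exceptional set, which accounts for boundaries and singularities of $U$, we let $V$ reveal $Y$ almost exactly.

Fix $\delta>0$. Fix also a centered vector $\xi$ with identity covariance, finite entropy, and values in a cube $[-a,a]^n$. Put $X=\varepsilon\xi$. Asymptotic notation refers to $\varepsilon\to0$ with $W,\xi,\delta$ fixed.

Where $U$ is differentiable, write
$$\rho_y(x)=U(y-x)-U(y)+x\cdot\nabla U(y)\ \ge0.$$
Let $\mathcal G$ be the set of differentiability points $y\in\Omega$ such that
$$|\nabla U(y)|\le\varepsilon^{-1/4}\qquad\text{and}\qquad\rho_y(x)\le a\sqrt n\,\varepsilon^{3/2}\ \text{ for all }x\in[-a\varepsilon,a\varepsilon]^n.$$

**Step 1. The exceptional set is small.** We show that $\mathbb P(Y\notin\mathcal G)=O(\varepsilon^{1/4})$.

By (12), the laws of $Y$ and $W$ differ by $O(\varepsilon)$ in total variation, so it suffices to treat $W$. Since $\rho_y$ is convex, it suffices to check each vertex $x$ of the cube. Fix one, so that $|x|=a\sqrt n\,\varepsilon$, and put $L=\varepsilon^{-1/4}$.

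Let $\psi$ be the derivative of $U$ in the direction $x/|x|$, truncated to $[-L,L]$ and set to zero outside $\Omega$. By (12),
$$\mathbb E[\psi(W)-\psi(W-x)]=O(L\varepsilon),\qquad \mathbb P(W-x\notin\Omega)=O(\varepsilon).$$
On the event $\{W-x\in\Omega\}$, the difference $\psi(W)-\psi(W-x)$ is almost surely nonnegative, by convexity. Its integral over this event is $O(L\varepsilon)$. By Markov's inequality, it exceeds $\varepsilon^{1/2}$ with probability $O(\varepsilon^{1/4})$.

By (12) again, outside an event of probability $O(\varepsilon^{1/4})$ both $W$ and $W-x$ are differentiability points in $\Omega$ with $|\nabla U|\le L$. In that case convexity gives
$$\rho_W(x)\le x\cdot\big(\nabla U(W)-\nabla U(W-x)\big)=|x|\,\big(\psi(W)-\psi(W-x)\big).$$
This proves the claim.

Note also that, uniformly for $y\in\mathcal G$ and $x\in[-a\varepsilon,a\varepsilon]^n$,
$$
g(y-x)=g(y)\,e^{x\cdot\nabla U(y)-\rho_y(x)}=(1+o(1))\,g(y). \tag{16}
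$$
So the density of $Y$ is $(1+o(1))g$ on $\mathcal G$. For $y\in\mathcal G$, the posterior law of $\xi$ has density $1+o(1)$ with respect to its prior.

**Step 2. The observation.** Let $\xi'$ and $W'$ be copies of $\xi$ and $W$, with all four vectors independent. Set
$$\beta=\mathbf 1_{Y\notin\mathcal G},\qquad V_0=\nabla U(Y)+\delta\xi'\ \ (\text{when }\beta=0),\qquad V_1=Y+\varepsilon^3W',$$
and let $V=(\beta,V_\beta)$. Then $X\to Y\to V$ is a Markov chain.

**Step 3. The residual information.** We show that
$$
I(X;Y|V)\le\tfrac n2\,\delta^2\varepsilon^2+o(\varepsilon^2). \tag{17}
$$

Let $P_v$ be the probability measure proportional to $e^{v\cdot x}P_X(dx)$. The variational bound for mutual information gives
$$I(X;Y|V_0,\beta=0)\le\mathbb E\big[D(P_{X|Y}\,\|\,P_{V_0})\,\big|\,\beta=0\big].$$
Fix $Y=y\in\mathcal G$ and $\xi'$. By (16), the density of $P_{V_0}$ with respect to $P_{X|Y=y}$ is proportional to $e^{\eta(x)}$, where
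$$\eta(x)=\delta\,\xi'\cdot x+\rho_y(x)=O(\varepsilon).$$
With $\mathbb E_y$ denoting posterior expectation, the divergence equals
$$\log\mathbb E_ye^\eta-\mathbb E_y\eta=\tfrac12\operatorname{Var}_y\eta+O(\varepsilon^3)=\tfrac12\delta^2\varepsilon^2|\xi'|^2+o(\varepsilon^2),$$
uniformly in $y$ and $\xi'$. Since $\mathbb E|\xi'|^2=n$, this gives the main term of (17).

For the other part, use that $\beta$ is a function of $Y$ and that $h(V_1)\ge h(Y)$:
$$
\begin{aligned}
\mathbb P(\beta=1)\,I(X;Y|V_1,\beta=1)&\le I(X;Y|V_1)=I(X;Y)-I(X;V_1)\\
&\le h(W+\varepsilon^3W')-h(W)\\
&\le n\log(1+\varepsilon^3).
\end{aligned}
$$
The last step is an argument of Cover and Zhang [9]. For $T=(W+tW')/(1+t)$, Gibbs' inequality and convexity give $h(T)\le\mathbb EU(T)\le\mathbb EU(W)=h(W)$. This proves (17).

**Step 4. The cost of the observation.** Put $T_\delta=\nabla U(W)+\delta\xi'$, which has finite entropy. We show that
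$$
I(Y;V)\le h(T_\delta)-h(\delta\xi')+o(1). \tag{18}
$$
With $\alpha=\mathbb P(\beta=1)=O(\varepsilon^{1/4})$,
$$I(Y;V)=H_2(\alpha)+(1-\alpha)\,I(Y;V_0|\beta=0)+\alpha\,I(Y;V_1|\beta=1).$$
The first term tends to zero. By the variational bound and (16), the second is at most
$$(1+o(1))\int_{\mathcal G}g(y)\,D\big(P_{V_0|Y=y}\,\|\,P_{T_\delta}\big)\,dy\ \le\ (1+o(1))\,I(W;T_\delta),$$
and $I(W;T_\delta)=h(T_\delta)-h(\delta\xi')$.

If $\alpha>0$, then $\mathbb E[\,|V_1|^2\mid\beta=1]=O(1/\alpha)$. By the Gaussian maximum entropy bound, the third term is at most
$$\alpha\cdot O\big(1+\log(1/\alpha)+\log(1/\varepsilon)\big)=o(1).$$
This proves (18).

**Step 5. Conclusion.** Suppose (1) holds with a constant $c$. By (13) it reads
$$N(W)\big(e^{\frac2nI(X;Y|V)}-1\big)\ \ge\ c\,\varepsilon^2N(\xi)\,e^{-\frac2nI(Y;V)}.$$
Divide by $\delta^2\varepsilon^2$ and let $\varepsilon\to0$. By (17) and (18),
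$$c\,N(\xi)^2\le N(W)\,N(T_\delta).$$

As $\delta\to0$, $T_\delta\to-S$ in $L^1$. Entropy is upper semicontinuous under such convergence. Indeed, $h(T)=\mathbb E|T|-D(P_T\|m)+\text{const}$, where $m$ is the probability measure proportional to $e^{-|t|}dt$, and relative entropy is weakly lower semicontinuous. Hence $c\,N(\xi)^2\le N(W)N(S)$. This includes the case $N(S)=0$.

Finally, let $\xi$ run through normalized truncations of a standard Gaussian, so that $N(\xi)\to1$. We obtain $c\le\kappa(W)$. ∎

### 5.2 Proof that $\kappa(W)\le1$, with equality only for Gaussians

We follow [8, Section 2]. Translate so that $\mathbb EW=0$, and let $U^*$ be the Legendre transform of $U$. We use two facts recorded there:

- The functional Blaschke–Santaló inequality: for a centered log-concave probability density $e^{-U}$, one has $\int e^{-U^*}\le(2\pi)^n$, with equality only if the density is Gaussian.
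- The integration by parts bound $\mathbb E[W\cdot\nabla U(W)]\le n$.

Since $U^*(\nabla U(w))=w\cdot\nabla U(w)-U(w)$, Gibbs' inequality gives
$$h(S)\le\mathbb E\,U^*(\nabla U(W))+\log\int e^{-U^*}\le n-h(W)+n\log(2\pi).$$
This is $\kappa(W)\le1$, and equality forces $W$ to be Gaussian. Together with Sections 4 and 5.1, this proves Theorem 1. ∎

## 6. Gaussian noise: proof of Theorem 3

Here $S_i=X_i-Y_i$ and $N(W)=N(S)=1$. By translation invariance of $h^*$, we have $N^*(X)=\Lambda N(Y)$. So (5) is (14), and $N^*(X)\ge N(X)$ is (15).

**Part (a).** Suppose $h(X)$ is finite and $N^*(X)=N(X)$. Since $N(X|Y)=N(X)/N(Y)$,
$$\sum_ih^*(X_i|X_{>i},Y)=h(X|Y)=\sum_ih(X_i|X_{>i},Y),$$
and all terms are finite. By Lemma 4, almost every posterior $\mu_y$ of Section 3 is a nondegenerate Gaussian. The corresponding prior $\nu(dt)\propto e^{(y-t)^2/2}\mu_y(dt)$ is a probability measure with quadratic log-density, so it is Gaussian too. Thus, for each $i$,
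$$
\text{the law of }X_i\text{ given }(Y_{<i},X_{>i})\text{ is almost surely a nondegenerate Gaussian.} \tag{19}
$$

We prove by induction on $i$ that the law of $X_{\le i}$ given $X_{>i}$ is almost surely Gaussian. The case $i=1$ is (19).

For the inductive step, condition on a typical value of $X_{>i}$, and let $p(y,t)$ be the density of $(Y_{<i},X_i)$. The density of $Y_{<i}$ is positive. So (19) gives, almost everywhere,
$$\log p(y,t)=a(y)t^2+b(y)t+c(y),\qquad a(y)<0.$$
By the inductive hypothesis, $Y_{<i}$ given $X_i=t$ is Gaussian with covariance at least $I$. Hence, for almost every $t$, the function $\log p(\cdot,t)$ is a quadratic polynomial whose Hessian lies between $-I$ and $0$.

Interpolating at three typical values of $t$ shows that $a,b,c$ agree almost everywhere with polynomials of degree at most two. The Hessian $t^2\nabla^2a+t\nabla^2b+\nabla^2c$ is bounded in $t$, so $a$ and $b$ are affine. Since $a<0$ almost everywhere, $a$ is constant.

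Therefore $\log p$ is a quadratic polynomial in $(y,t)$, and $(Y_{<i},X_i)$ is conditionally Gaussian. Dividing its characteristic function by that of $(W_{<i},0)$ shows that $X_{\le i}$ is conditionally Gaussian. This completes the induction, and the case $i=n$ proves (a).

**Part (b).** Choose two compact intervals of positive $P_X$-measure at distance $d>0$ from each other. The density of $Y$ is bounded, so their posterior probabilities satisfy $\pi_1(y),\pi_2(y)\ge c_0e^{-y^2}$ for some $c_0>0$. By (3), the function $\ell$ of the posterior has maximum at least $d\,\pi_1(y)\pi_2(y)$. By (6),
$$h^*(X|Y)\ge\text{const}-2\,\mathbb EY^2>-\infty.$$

**Part (c).** By (5) and (a), equality forces $X$ to be Gaussian. So let $X$ be Gaussian with covariance $\Sigma$, centered without loss of generality, and put $M=\Sigma(I+\Sigma)^{-1}$. Then $X=MY+Z$, where $Z\sim\mathcal N(0,M)$ is independent of $(Y,V)$.

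Multiplying (1), with $c=1$, by $N(X)/N(Y)=(\det M)^{1/n}$ turns it into
$$N(MY+Z\,|\,V)\ \ge\ N(MY|V)+N(Z).$$
This inequality follows from the classical EPI for each value $V=v$, followed by Jensen's inequality for the strictly convex function $t\mapsto\log(e^t+N(Z))$.

For independent vectors with finite entropies and second moments, equality in the EPI holds exactly for Gaussians with proportional covariances (see [6] and the references there). So the first step is an equality exactly when, for almost every $v$, the law of $MY$ given $V=v$ is Gaussian with covariance $\theta_vM$. The second step is then an equality exactly when $\theta_v$ is almost surely constant. Since $M^{-1}=I+\Sigma^{-1}$, this is the stated condition. ∎

## 7. Consequences and a remaining question

In the following statements, all entropies and mutual informations are assumed finite.

**Conditional form.** Suppose that $X$ and $W$ are independent given $\Theta$, that $X\to Y\to V$ is Markov given $\Theta$, and that each conditional law of $W$ is as in Theorem 1(a). Let $S$ be the conditional score. Apply (2) for each value of $\Theta$ and use the convexity of $\log(e^s+e^t)$. This gives
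$$e^{-\frac2nI(X;V|\Theta)}N(Y|\Theta)\ \ge\ N(W|\Theta)\,N(S|\Theta)\,e^{-\frac2nI(Y;V|\Theta)}N(X|\Theta)+N(W|\Theta).$$
For conditionally Gaussian $W$ we have $N(W|\Theta)N(S|\Theta)=1$, which recovers the conditional statement of [1, Theorem 2].

**Three summands.** Let $X,Z,W$ be independent, with $W$ as in Theorem 1(a). Taking $V=X+W+Z$ in (2) gives
$$N(X+W)\,N(Z+W)\ \ge\ \kappa(W)\,N(X)\,N(Z)+N(X+Z+W)\,N(W).$$
This extends [1, Theorem 4] to non-Gaussian $W$. I do not claim that $\kappa(W)$ is optimal for this special choice of $V$.

**Exponential families.** Let $k_i(x,y)=b_i(y)e^{xy-A_i(x)}$, where $b_i$ is positive and differentiable on an open interval and zero elsewhere. Then $S_i-X_i$ is a function of $Y_i$. Under the hypotheses of Theorem 2, Lemma 4 gives $\Lambda\ge N(X|Y)$. Taking $V$ constant in (4) yields
$$\frac1{N(X|Y)}\ \ge\ \frac1{N(X)}+N(Y|X).$$
For the Gaussian location family, this is Shannon's EPI with one Gaussian summand.

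**What remains open.** For log-concave noise that is not an affine image of a vector with independent coordinates, only the upper bound $C(W)\le\kappa(W)$ is proved here. I do not know whether equality holds in that case.
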